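\documentclass[review]{elsarticle}

\usepackage{hyperref}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\begin{frontmatter}

\title{Pseudo-polynomial algorithms for open shops with two operations per job}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an \emph{open shop}, each job consists of operations on prescribed machines, which may be performed in any order but not simultaneously. It has been asked since the 1970s whether the makespan can be minimized in pseudo-polynomial time when the number of machines is fixed. We prove that it can, and that there is a fully polynomial approximation scheme, whenever all but a bounded number of jobs have at most two operations. This covers both of the cases that Gonzalez and Sahni showed to be NP-hard. We prove the same for the two-machine \emph{routing} open shop, in which the machines travel between the jobs, on every network with a fixed number of vertices. This determines the complexity of that problem, which Kononov had done for two vertices.
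\end{abstract}

\end{frontmatter}

\section{Introduction}
A classical theorem of Gonzalez and Sahni \cite{GS76} says that a shortest schedule for a two-machine open shop can be found in linear time. The problem becomes NP-hard when machines are added \cite{GS76}, and also when the two machines must travel between the jobs \cite{ABC06}. In both cases the reductions start from \textsc{Partition}, so they leave room for pseudo-polynomial algorithms. In this paper we give such algorithms for two travelling machines on any fixed number of vertices, and for any fixed number of stationary machines when jobs have two operations.

One model covers both problems. There are $m$ machines, $n$ jobs and $g$ vertices, one of which is the \emph{depot}. Each job is located at a vertex and consists of \emph{operations} on distinct machines, with positive integer lengths. A job is \emph{long} if it has three or more operations. We write $\sigma(X)$ for the total length of a set $X$ of operations, and $P$ for the total length of all operations. Machine $M$ needs a nonnegative integer time $\delta_M(u,v)$ to travel from $u$ to $v$. We assume the triangle inequality and $\delta_M(u,u)=0$, but not symmetry.

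A \emph{schedule} assigns to each operation a time interval of the given length. The intervals of one job must have disjoint interiors. Each machine starts from the depot at time $0$, performs its operations one at a time at their locations, and returns to the depot. The \emph{makespan} is the time by which all machines can be back, and $\OPT$ is its minimum. This is the \emph{routing open shop} of Averbakh, Berman and Chernykh \cite{ABC05,ABC06}. Equivalently, the jobs come in $g$ families with sequence-dependent setup times. The case $g=1$ is the ordinary open shop $Om\|C_{\max}$.

For fixed $m$, Sevastianov and Woeginger \cite{SW98} gave a polynomial time approximation scheme for $Om\|C_{\max}$. Whether the problem has a pseudo-polynomial algorithm is a central question of the area; see \cite{W18} and \cite[Open problem 12.1]{LS20}. Sevastyanov \cite{S19} found one for three machines when the operations of each job have equal lengths.

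For the routing problem with $m$ and $g$ fixed, van Bevern and Pyatkin \cite{BP16} gave a polynomial algorithm for operations of unit length. For two machines and arbitrary lengths, there are constant-factor approximations \cite{ABC06,CKS13} and exact algorithms for special instances on trees \cite{CL19}. The flow shop version, in which all jobs use the two machines in the same order, is polynomial for fixed $g$ \cite{CKS20}. The following are the earlier results closest to ours. We write FPTAS for a fully polynomial time approximation scheme.

\begin{theorem}[Gonzalez, Sahni \cite{GS76}; Averbakh, Berman, Chernykh \cite{ABC06}; Kononov \cite{K12}]\label{known}~
\begin{itemize}
\item The ordinary open shop is NP-hard with three machines and one long job, and with four machines and no long jobs.
\item The routing open shop with $m=g=2$ is NP-hard, and has a pseudo-polynomial algorithm and an FPTAS.
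\end{itemize}
\end{theorem}

We show that Kononov's conclusion holds for every fixed number of vertices, and also for the open shops in the first item, with any fixed numbers of machines and long jobs.

\begin{theorem}\label{main}
Fix $m$, $k$ and $g$, and consider either of the following problems:
\begin{enumerate}
\item[i.] the ordinary open shop with $m$ machines and at most $k$ long jobs;
\item[ii.] the routing open shop with two machines and $g$ vertices.
\end{enumerate}
There is a constant $b$ such that an optimal schedule can be found with $O(nP^b)$ arithmetic operations and, for $0<\eps\le1$, a schedule of makespan at most $(1+\eps)\OPT$ can be found with $O(n(n/\eps)^b)$ arithmetic operations. One may take $b=O((k+1)m^3)$ in case (i) and $b=(2g)^{O(g)}$ in case (ii).
\end{theorem}

In particular, none of these problems is strongly NP-hard unless $\mathrm{P}=\mathrm{NP}$. We do not settle $Om\|C_{\max}$ with an unbounded number of long jobs; Section \ref{further} explains where the argument stops.

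\subsection{Organization of Proof}
We show that some optimal schedule consists of at most $b$ batches, inside which the order of the operations does not matter. Two quantities have to be bounded: the number of instants needed to separate the operations of every job, and the number of times a machine changes its location. In each case we take a schedule that minimizes the quantity and sort it, so that operations which begin a job come before operations which finish one. This sorting is the idea behind Jackson's rule for job shops \cite{J56}. If the quantity is large, the sorted schedule lets us regroup many jobs at once, reversing the order of their operations if necessary, and this contradicts minimality. A standard dynamic program, given in Section \ref{computations}, then finds the batches.

\section{Proof of Theorem \ref{main}}
A \emph{gap} of a job is the closed interval, possibly a single point, from the end of one of its operations to the start of the next. A set $T$ of times \emph{separates} a schedule if it meets every gap of every job. In a scheduled job with two operations, we call the earlier one \emph{first} and the later one \emph{second}. The only operation of a one-operation job is also called first.

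To begin with, we ignore travel and long jobs. A \emph{slot} is a closed bounded time interval on a specified machine. Different slots on one machine are required to have disjoint interiors.

\begin{lemma}\label{slots}
Consider a schedule of an ordinary open shop with $m$ machines and no long jobs, in which every operation lies in one of $h$ given slots. Then there is a schedule that keeps every operation in its slot and is separated by at most $6h(m+2)$ times.
\end{lemma}
\begin{proof}
Among all schedules that keep every operation in its slot, choose one with a separating set $T$ of the least possible size. In each slot, pack the first operations against the left end and the second operations against the right end, preserving the order within each class. No first operation is delayed and no second operation is advanced. Thus the gaps can only grow, the schedule remains feasible, and $T$ still separates it.

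The \emph{pivot} of a slot is the time at which its first operations finish, or its left end if it has none. Call the endpoints and pivots of the slots \emph{critical}. There are at most $3h$ critical times, and by minimality $T$ lies between the least and the greatest of them. Let $x<z$ be consecutive critical times and let $y=(x+z)/2$. It suffices to show that each of $[x,y]$ and $[y,z]$ contains at most $m+2$ points of $T$.

Let $E$ be the set of two-operation jobs whose operations both lie in $[y,z]$. In each slot, remove the second operations of the jobs in $E$, pack the remaining second operations to the right again, and perform the removed operations consecutively, starting at the pivot. They fit, since the total length to the right of the pivot is unchanged.

If anything was removed from a slot, its pivot is a critical time less than $z$, and so is at most $x$. The operations removed from that slot have total length at most $z-y$. They therefore finish by
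$$
x+(z-y)=y.
$$
The other operation of each job in $E$ has not moved, and starts at or after $y$. So the jobs in $E$ are now performed in the opposite order, and $y$ lies in all of their gaps. The gap of every other job contains its old gap. In particular, the new schedule is feasible.

Now consider a job outside $E$ whose old gap meets $[y,z]$ but contains neither $y$ nor $z$. That gap lies in $(y,z)$. Hence, before the change, either the first operation of the job had $y$ in its interior, or its second operation had $z$ in its interior. In the former case, $[x,z]$ lies in a slot of the machine concerned, to the left of its pivot. In the latter case, it lies in a slot of the machine concerned, to the right of its pivot. These cannot both happen on one machine, so there are at most $m$ such jobs.

Replace $T\cap[y,z]$ by $y$, $z$, and one point from the gap of each of these jobs. The resulting set separates the new schedule, so $|T\cap[y,z]|\le m+2$ by minimality. The argument for $[x,y]$ is the mirror image: one moves the first operations of the two-operation jobs inside $[x,y]$ so that they end at their pivots, and packs the remaining first operations to the left.
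\end{proof}

We return to the general model. A \emph{move} is a pair of consecutive operations of one machine that are located at different vertices.

\begin{proposition}\label{separate}
Suppose that an instance has at most $k$ long jobs and an optimal schedule with at most $\mu$ moves. Then it has an optimal schedule with at most $\mu$ moves that is separated by at most
$$
\tau:=6(m+2)(m+\mu+km)+km
$$
times.
\end{proposition}
\begin{proof}
The moves divide the operations into at most $m+\mu$ runs, each on one machine and at one vertex. Freeze the at most $km$ operations of the long jobs. They cut the time spans of the runs into at most $m+\mu+km$ slots. Apply Lemma \ref{slots} to the other jobs. Every operation stays within the span of its run, so the machines can travel as before, and neither the makespan nor the number of moves increases. Finally, add one point from each gap of each long job.
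\end{proof}

In case (i) of the theorem there are no moves. For case (ii) we must bound their number. Let the machines be $A$ and $B$, and fix an optimal schedule with as few moves as possible.

It is convenient to describe a machine's activity, from the start of its earliest operation to the end of its latest, as a \emph{plan}: a succession of operations, waits, and \emph{trips} between distinct vertices. Our schedule is realized by plans with exactly one trip per move. In modified plans we allow a machine to visit a vertex without working there. By the triangle inequality such visits can be skipped, and the number of moves is at most the number of trips. Visiting the vertices one at a time gives the following.

\begin{fact}\label{bundle}
Let $U$ be a set of vertices, let $\theta=\max_{u,v\in U}\delta_M(u,v)$, and let $X$ be a set of operations of $M$ located in $U$. In any interval of length at least $\sigma(X)+(g+1)\theta$, machine $M$ can start at a prescribed vertex of $U$, perform $X$, and finish at a prescribed vertex of $U$. This takes at most $g+1$ trips, and none if $|U|=1$.
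\end{fact}

We call this \emph{bundling} $X$ in the interval. The fact concerns one machine only, so conflicts with the other machine must be excluded separately.

List all operations in order of starting time, breaking ties arbitrarily. The \emph{label} of an operation is the pair consisting of its machine and its vertex. A \emph{segment} is a set of consecutive entries of the list, and it \emph{contains} a move if it contains both operations of the move. Put
$$
K=6g+8,\qquad N=5K+2.
$$

\begin{lemma}\label{repeat}
A segment that contains a move cannot be divided into $N$ segments that all have the same set of labels.
\end{lemma}
\begin{proof}
Suppose that a segment $W$ contains a move and is so divided. Call its $N$ parts \emph{cells}. We construct an optimal schedule with fewer moves.

For a machine $M$ that occurs in $W$, let $[l_M,r_M]$ be the time span of its operations in $W$, and let $U_M$ be the set of their vertices. Put
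$$
\theta_M=\max_{u,v\in U_M}\delta_M(u,v),\qquad \lambda_M=(g+1)\theta_M.
$$
Machine $M$ works at every vertex of $U_M$ in every cell. It therefore spends time at least $\theta_M$ travelling within the span of its operations in any two consecutive cells. This has the following consequence.
\begin{itemize}
\item[$(*)$] Suppose a run of consecutive operations of $M$ in $W$ includes all of its operations in $6(g+1)$ consecutive cells. Then the span of the run exceeds its total length by at least $3\lambda_M$. If $|U_M|\ge2$, the run contains at least $6(g+1)$ moves.
\end{itemize}
Set aside the first and last cells, and divide the others into five \emph{groups} of $K$ consecutive cells.

Suppose first that only one machine, say $A$, occurs in $W$. No operation of $B$ starts strictly between $l_A$ and the start of the last operation of $W$, so at most one operation of $B$ overlaps that open interval. Choose a group containing no operation of its job, and bundle this group within its own span, keeping the initial and final vertices. This is possible by $(*)$ and creates no conflict. It replaces at least $6(g+1)$ trips by at most $g+1$, a contradiction. From now on both machines occur in $W$.

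\medskip
\noindent\emph{Sorting the operations.}
Let $F_M$ and $S_M$ be the sets of first and second operations of $M$ in $W$. Since $N\ge8(g+1)$, the travel estimate above gives
$$
r_M-l_M-\sigma(F_M)-\sigma(S_M)\ge4\lambda_M.
$$
Define
$$
\beta=l_B+\sigma(F_B),\qquad \alpha=r_A-\sigma(S_A),\qquad \gamma=\frac{\alpha+\beta}{2}.
$$
The sum of $\alpha-\beta$ and the analogous quantity with $A$ and $B$ interchanged is at least $4(\lambda_A+\lambda_B)$. After renaming the machines, we may assume that $\alpha-\beta\ge2(\lambda_A+\lambda_B)$. Then
\begin{equation}\label{room}
l_B\le\beta+\lambda_B\le\gamma\le\alpha-\lambda_A\le r_A.
\end{equation}

Delete the operations of $S_A$ from the plan of $A$ on $[l_A,r_A]$, and close up the holes toward the left, retaining all waits and trips. We call the result the \emph{compressed plan} of $A$. It occupies $[l_A,\alpha]$, and an old time $x$ becomes
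$$
\varphi(x)=x-\bigl(\text{time spent on $S_A$ in $[l_A,x]$}\bigr)\le x.
$$
Similarly, delete $F_B$ from the plan of $B$ on $[l_B,r_B]$ and close up the holes toward the right. The compressed plan of $B$ occupies $[\beta,r_B]$, and an old time $x$ becomes
$$
\psi(x)=x+\bigl(\text{time spent on $F_B$ in $[x,r_B]$}\bigr)\ge x.
$$
Both $\varphi$ and $\psi$ are nondecreasing. The deleted operations will need extra trips, and we will pay for these by saving trips in one of the groups.

\medskip
\noindent\emph{Choosing a group.}
Given a group, let $R_A$ be the run of operations of $A$ in it, and let $[s,t]$ be the span of $R_A$. Let $R_B$ be the run of operations of $B$ that start in $[s,t)$. The first cell contains an operation of $A$ that starts before $s$, and the last cell contains one that starts at or after $t$. Hence $R_B\subseteq W$. Moreover, $R_B$ includes all operations of $B$ in the $K-2=6(g+1)$ inner cells of the group. So $(*)$ applies to both $R_A$ and $R_B$.

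Let $I_A=\varphi([s,t])$, and let $I_B$ be the image under $\psi$ of the span of $R_B$. Then
\begin{equation}\label{position}
\min I_A\le s\le\min I_B,\qquad \max I_A\le t,
\end{equation}
and by $(*)$ the lengths of these intervals satisfy
\begin{equation}\label{length}
|I_A|\ge\sigma(R_A\cap F_A)+3\lambda_A,\qquad
|I_B|\ge\sigma(R_B\cap S_B)+3\lambda_B.
\end{equation}
The five intervals $I_A$ have disjoint interiors, as do the five intervals $I_B$. We can therefore fix a group for which neither $\beta$ nor $\gamma$ is interior to $I_A$, and neither $\gamma$ nor $\alpha$ is interior to $I_B$. One of the following then holds:
\begin{enumerate}
\item[(a)] $\max I_A\le\min I_B$;
\item[(b)] $I_A,I_B\subseteq[\gamma,\alpha]$;
\item[(c)] $I_A,I_B\subseteq[\beta,\gamma]$.
\end{enumerate}
Indeed, if (a) fails, then $y=\min I_B$ satisfies $\min I_A\le y$ and $\beta\le y<\max I_A\le\alpha$. By the choice of the group, (b) holds if $y\ge\gamma$, and (c) holds if $y<\gamma$. We fix one case that holds.

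Let $E$ be the set of jobs with a first operation in $R_A$ and a second operation in $R_B$. We define sets $E_A$ and $E_B$ of operations as follows. In case (a), both are empty. In case (b), $E_A$ is empty and $E_B$ consists of the second operations of the jobs in $E$. In case (c), $E_B$ is empty and $E_A$ consists of the first operations of the jobs in $E$. Put
$$
\Delta_M=\sigma(E_M)+2\lambda_M.
$$
By \eqref{length}, we have $\Delta_M\le|I_M|$.

\medskip
\noindent\emph{The new schedule.}
On $[l_A,r_A]$, machine $A$ proceeds as follows.
\begin{enumerate}
\item Follow the part of the compressed plan before $R_A$, ending at $\min I_A$.
\item Bundle $(R_A\cap F_A)\setminus E_A$ in $[\min I_A,\ \max I_A-\Delta_A]$.
\item Follow the part of the compressed plan after $R_A$, advanced by $\Delta_A$.
\item Bundle $E_A$ in $[\alpha-\Delta_A,\ \alpha-\lambda_A]$.
\item Bundle $S_A$ in $[\alpha-\lambda_A,\ r_A]$.
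\end{enumerate}
The bundle in step 2 has the same initial and final vertices as $R_A$. The other two start and finish at the vertex where $A$ was at time $r_A$. On $[l_B,r_B]$, machine $B$ does the mirror image.
\begin{enumerate}
\item Bundle $F_B$ in $[l_B,\ \beta+\lambda_B]$.
\item Bundle $E_B$ in $[\beta+\lambda_B,\ \beta+\Delta_B]$.
\item Follow the part of the compressed plan before $R_B$, delayed by $\Delta_B$.
\item Bundle $(R_B\cap S_B)\setminus E_B$ in $[\min I_B+\Delta_B,\ \max I_B]$.
\item Follow the part of the compressed plan after $R_B$, starting at $\max I_B$.
\end{enumerate}
The bundle in step 4 has the same initial and final vertices as $R_B$. The other two start and finish at the vertex where $B$ was at time $l_B$. All six bundles fit, by Fact \ref{bundle} and \eqref{length}. The rest of each plan is unchanged.

We check that the two operations of a job never overlap. First take a job that used $B$ and then $A$. If neither operation is in $W$, nothing has changed. Otherwise its operation on $B$ is in $F_B$ or ends by $l_B$, and its operation on $A$ is in $S_A$ or starts at or after $r_A$. By \eqref{room}, the former now ends by $\gamma$ and the latter starts at or after $\gamma$.

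Next take a job with a first operation $o_A$ on $A$ and a second operation $o_B$ on $B$. If $o_A\notin R_A$, it has not been delayed. If $o_B\notin R_B$, it has not been advanced. This settles the case $o_A\notin R_A$, $o_B\notin R_B$, and three cases remain.
\begin{itemize}
\item Suppose $o_A\in R_A$ and $o_B\notin R_B$. Then $o_B$ started after $s$, hence at or after $t$, and it has not been advanced. The job is not in $E$, so $o_A$ now lies in $I_A$ and ends by $t$, by \eqref{position}.
\item Suppose $o_A\notin R_A$ and $o_B\in R_B$. Then $o_A$ ended before $t$, hence by $s$, and it has not been delayed. The job is not in $E$, so $o_B$ now lies in $I_B$ and starts at or after $s$, by \eqref{position}.
\item Suppose the job is in $E$. In case (a), $o_A$ lies in $I_A$ and $o_B$ lies in $I_B$, so they do not overlap. In case (b), $o_A$ lies in $I_A\subseteq[\gamma,\alpha]$, while $o_B$ ends by
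$$
\beta+\Delta_B\le\beta+|I_B|\le\beta+(\alpha-\gamma)=\gamma.
$$
In case (c), $o_B$ lies in $I_B\subseteq[\beta,\gamma]$, while $o_A$ starts no earlier than
$$
\alpha-\Delta_A\ge\alpha-|I_A|\ge\alpha-(\gamma-\beta)=\gamma.
$$
\end{itemize}

The new schedule is therefore feasible, and its makespan is no larger. A machine with $|U_M|=1$ makes no new trips. A machine with $|U_M|\ge2$ loses the at least $6(g+1)$ trips inside $R_M$, and gains at most $3(g+1)$ trips in its three bundles. There is such a machine because $W$ contains a move. So the number of moves has decreased, contrary to the choice of the schedule.
\end{proof}

A standard induction on the alphabet now bounds the number of moves.

\begin{proposition}\label{moves}
Every two-machine routing open shop on $g$ vertices has an optimal schedule with at most $8(30g+42)^{2g-1}$ moves.
\end{proposition}
\begin{proof}
In the schedule fixed above, let $\mu_j$ be the largest number of moves contained in a segment with at most $j$ labels. Then $\mu_1=0$. Consider a segment with exactly $j\ge2$ labels that contains a move. Repeatedly cut off the shortest prefix in which all $j$ labels occur. This can be done at most $N-1$ times, since otherwise we could attach the remainder to the $N$th prefix and contradict Lemma \ref{repeat}.

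Detach the last entry of each prefix. The segment is now divided into at most $N$ pieces with fewer than $j$ labels and at most $N-1$ single entries. Each of the at most $2N-2$ cuts is crossed by at most one move of each machine. Hence $\mu_j\le N\mu_{j-1}+4N$, and so $\mu_j+8\le N(\mu_{j-1}+8)$. There are at most $2g$ labels and $N=30g+42$, which gives the bound.
\end{proof}

\subsection{Conclusion of Proof}
A \emph{batching} of a schedule is a division of the operations of each machine into runs, called \emph{batches}, with two properties. Each batch is located at a single vertex, and any two operations of one job lie in batches whose time spans have disjoint interiors.

\begin{proof}[Proof of Theorem \ref{main}]
In case (i), put $\mu=0$. In case (ii), put $m=2$, $k=0$ and $\mu=8(30g+42)^{2g-1}$. By Propositions \ref{separate} and \ref{moves}, there is an optimal schedule with at most $\mu$ moves and a separating set $T$ of size at most $\tau$.

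Cut the sequence of operations of each machine at every move. For each $t\in T$, also cut it after the last operation that ends by $t$, and before the earliest operation that starts at or after $t$. This produces at most
$$
b:=m+\mu+2m\tau
$$
runs, each at a single vertex. Given two operations of one job, some $t\in T$ lies between them. The run of the earlier one ends by $t$, and the run of the later one starts at or after $t$. So the runs form a batching. The number $b$ has the stated order in both cases, and Lemma \ref{program} supplies the algorithms.
\end{proof}

\section{Extensions and Further Work}\label{further}
The proof also applies to the two-stage multiprocessor open shop, in which each operation may be performed on any of the identical machines of its stage. Let the total number $m$ of machines be fixed. Once the assignment of an optimal schedule is chosen, we have an ordinary open shop without long jobs, so some optimal schedule has a batching with $O(m^3)$ batches. In Lemma \ref{program} we need only allow an operation to enter a batch on any machine of its stage. This problem therefore also has a pseudo-polynomial algorithm and an FPTAS.

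The freedom to reverse a job is essential to Lemma \ref{slots}. Consider a two-machine flow shop with $n$ jobs whose operations all have length $1$. In every optimal schedule the gaps are the single points $1,2,\dots,n$, so $n$ times are needed to separate it.

We also rely on the fact that every operation can be pushed safely in one direction. The middle operation of a long job has no such direction, and this is why we had to freeze the long jobs. The smallest case beyond our method is the following well-known one.

\begin{problem}
Decide whether $O3\|C_{\max}$ can be solved in pseudo-polynomial time when the number of long jobs is unrestricted.
\end{problem}

In the routing problem, the exponent $b$ is large only because of the induction in Proposition \ref{moves}, and we have no reason to think that bound is sharp.

\begin{problem}
Does every two-machine routing open shop have an optimal schedule whose number of moves is polynomial in $g$?
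\end{problem}

\section{Computations}\label{computations}
It remains to find the batches. We use dynamic programming over load vectors together with rounding, in the manner of Sahni's algorithms for parallel machines \cite{S76}.

\begin{lemma}\label{program}
Fix $m$, $g$ and $b$. For instances in which some optimal schedule has a batching with at most $b$ batches, an optimal schedule can be found with $O(nP^b)$ arithmetic operations. For $0<\eps\le1$, a schedule of makespan at most $(1+\eps)\OPT$ can be found with $O(n(n/\eps)^b)$ arithmetic operations.
\end{lemma}
\begin{proof}
A \emph{pattern} is a partially ordered set with at most $b$ elements, each labelled by a machine and a vertex, in which the elements of each machine form a chain. The number of patterns is a constant, and we try them all. An assignment of the operations to the elements is \emph{admissible} if it respects machines and vertices, and sends the operations of each job to pairwise comparable elements. Its \emph{load vector} $x$ records the total length assigned to each element.

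Given $x$, treat each element as a task whose length is its load. Start it as soon as its predecessors have finished and its machine has had time to arrive from its previous element, or from the depot. Let $C(x)$ be the resulting makespan, including the return to the depot. As the length of a longest path, $C(x)$ is a maximum of finitely many expressions, each of which is a sum of travel times and distinct coordinates of $x$. Therefore
\begin{equation}\label{lipschitz}
C(x)\le C(x+y)\le C(x)+\|y\|_1\qquad\text{for all } y\ge0.
\end{equation}

An admissible assignment yields a feasible schedule of makespan at most $C(x)$: perform the operations of each element in any order, and skip the empty elements. Conversely, take a batching of an optimal schedule with at most $b$ batches, and let one batch precede another if it ends no later than the other starts. This gives a pattern and an admissible assignment with $C(x)\le\OPT$. So $\OPT$ is the least value of $C(x)$ over all patterns and admissible assignments.

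For a fixed pattern, admissibility is a separate condition on each job, and each job can be assigned in at most $b^m$ ways. Add the jobs one at a time, keeping a table of the attainable load vectors, each with a pointer to a vector from which it arose. There are at most $(P+1)^b$ vectors at each stage. Evaluating $C$ on the final table gives the exact algorithm.

For the approximation scheme, round every operation length up to a multiple of $\eta=\eps P/(m^2n)$, and leave the travel times unchanged. There are at most $mn$ operations, so every load is now one of at most $m^2n/\eps+mn+1$ multiples of $\eta$. The same procedure thus takes $O(n(n/\eps)^b)$ steps. Rounding adds at most
$$
mn\eta=\frac{\eps P}{m}\le\eps\,\OPT
$$
to the total length, where the inequality holds because some machine has load at least $P/m$. By \eqref{lipschitz}, the best pattern and assignment for the rounded lengths give a schedule of makespan at most $(1+\eps)\OPT$ for the original ones.
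\end{proof}

\end{document}
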